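\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{|\mathbb{S}^{n-1}|}
\newcommand{\mfd}{\mathbf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[The end of the critical hyperbola]{Quantization and uniqueness for the Lane-Emden system near the end of the critical hyperbola}
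\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u=v^p$, $-\Delta v=u^q$ with Dirichlet conditions in a smooth bounded domain of $\R^n$, $n\ge3$, as $(p,q)$ tends to the end $(\frac{2}{n-2},\infty)$ of the critical hyperbola. In any domain, solutions of bounded normalized energy form finitely many separated interior peaks, whose height and mass we compute. Least energy solutions have exactly one peak. In a convex domain we prove, with no assumption on the energy, that the positive solution is unique and nondegenerate. In particular, this holds for $p=\frac{2}{n-2}$ and all large $q$, and then $\max u\to e^{(n-2)/n}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain. This paper concerns the Lane-Emden system
\begin{equation}\label{eq-main}
\begin{cases}
-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0&\text{in }\Omega,\\
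u=v=0&\text{on }\pa\Omega,
\end{cases}
\end{equation}
with $pq>1$ and with $(p,q)$ below the critical hyperbola, that is,
\[\ep:=\frac1{p+1}+\frac1{q+1}-\frac{n-2}{n}>0.\]

\subsection{Background and motivation}
Problem \eqref{eq-main} is solvable in this range. One would like to know what its solutions look like and how many there are. Put $p_0=\frac{2}{n-2}$. For fixed $p>p_0$ and $\ep\to0$, Guerra \cite{G2} described the blow-up of least energy solutions when $\Omega$ is convex and $p\ge1$. Choi and Kim \cite{CK} removed both restrictions, and Kim and Moon \cite{KM} studied solutions of higher energy in convex domains.

These works stop short of the line $p=p_0$. It is the asymptote of the hyperbola, and the two meet only at $q=\infty$. There the critical Sobolev inequality, on which the analysis rests, gives way to an inequality of exponential type. Guerra \cite{G1} considered $p=p_0$ and $q\to\infty$ in convex domains. He showed that least energy solutions stay bounded and have one or two peaks.

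As for the number of solutions, Dancer \cite{Da} conjectured uniqueness in convex domains for the scalar equation, which is the case $p=q$. The planar case was settled recently \cite{BCDT,CLPZZ}, and the case $n\ge3$ is open. For the system, uniqueness in convex planar domains for two large exponents was studied by Chen, Li and Zou \cite{CLZ}.

We answer both questions near the end $(p_0,\infty)$ of the hyperbola, in every dimension $n\ge3$.

\subsection{Statement of the main theorems}
The direction from which $(p,q)$ approaches this end is measured by $(q+1)\ep$. We consider sequences $(p_k,q_k)$ such that
\begin{equation}\label{eq-regime}
q_k\to\infty\quad\text{and}\quad(q_k+1)\ep_k\to t\in(0,\infty).
\end{equation}
Then $p_k\to p_0$. The asymptote corresponds to $t=1$, and the region between it and the hyperbola to $0<t<1$.

Let $G$ be the Green's function of $\Omega$, write $Gg=\int_\Omega G(\cdot,y)g(y)\,dy$, and let $c_n=((n-2)\Sp)^{-1}$. Define
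\[L_t=t^{\frac{n-2}{n(t-1)}}\ \ (t\ne1),\qquad L_1=e^{\frac{n-2}{n}},\qquad m_t=c_n^{-1}(n^2tL_t)^{\frac{n-2}{2}},\]
and
\[\mcr(\xi)=\lim_{r\to0}\left[\int_{\Omega\setminus B(\xi,r)}G(y,\xi)^{\frac n{n-2}}dy+c_n^{\frac n{n-2}}\Sp\log r\right]\quad\text{for }\xi\in\Omega.\]
The \emph{normalized energy} of a solution is $\mce=q^{1/p}\int_\Omega u^{q+1}$. A least energy solution is one that minimizes $\mce$.

\begin{thmx}\label{thm-A}
Let $\Omega$ be any smooth bounded domain and assume \eqref{eq-regime}. Let $(u_k,v_k)$ be solutions of \eqref{eq-main} with bounded normalized energies $\mce_k$. Then $\max u_k\to L_t$. Along a subsequence, there are distinct points $\xi_1,\dots,\xi_N\in\Omega$, $N\ge1$, with the following properties.

\smallskip\noindent\textnormal{(1)} We have $q_k^{1/p_k}u_k^{q_k}\rightharpoonup m_t\sum_i\delta_{\xi_i}$ and $\mce_k\to NL_tm_t$. The maximum of $u_k$ near each $\xi_i$ tends to $L_t$.

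\smallskip\noindent\textnormal{(2)} In $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_N\})$,
\[q_k^{1/p_k}v_k\to Z:=m_t\sum_iG(\cdot,\xi_i)\quad\text{and}\quad q_ku_k\to G(Z^{p_0}).\]
The forces $F_1,\dots,F_N$ defined in \eqref{eq-force} vanish.

\smallskip\noindent\textnormal{(3)} Least energy solutions have bounded normalized energy. For them $N=1$, and $\xi_1$ is a global maximum point of $\mcr$.
\end{thmx}

\begin{thmx}\label{thm-B}
Let $\Omega$ be a smooth bounded convex domain, and let $I\subset(0,\infty)$ be compact. There is $q_0$ such that \eqref{eq-main} has exactly one solution whenever $q\ge q_0$ and $(q+1)\ep\in I$. This solution is nondegenerate. Under \eqref{eq-regime} it behaves as in Theorem \ref{thm-A}, with $N=1$ and with $\xi_1$ the only critical point of $\mcr$.
\end{thmx}

\begin{rem}
(1) The choice $I=\{1\}$ gives uniqueness for $p=p_0$ and all large $q$. Theorem \ref{thm-A} (3) excludes the two-peak alternative of \cite{G1}, also in nonconvex domains.

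(2) As $t\to0$ we have $tL_t^{p_0+1}\to1$. This agrees with the blow-up law $\ep(\max u)^{p+1}\to\text{const}$ of \cite{G2,CK}.

(3) The number $q_0$ is not explicit, and the limits $t=0$ and $t=\infty$ are not covered. Uniqueness for all subcritical exponents is not proved here.
\end{rem}

\subsection{Ideas behind the proofs}
Near a peak the solution resembles an entire solution of
\[-\Delta U=V^{p_0},\qquad-\Delta V=e^U.\]
No formula for this profile is available for general $n$, and $p_0<1$ when $n\ge5$. Moreover, the peaks interact through a nonlinear potential, so the interaction is not a sum over pairs. We replace explicit computations by three observations.

\smallskip\noindent$\star$ The Pohozaev flux of a peak is a strictly superadditive function of its mass. This prevents clustering. A similar comparison excludes several peaks in a convex domain.

\smallskip\noindent$\star$ By Borell's convexity theorem for the Green's function \cite{Bo} and the Brunn-Minkowski inequality, $\mcr$ is an average of logarithms of concave functions. We deduce that $D^2\mcr<0$ in convex domains.

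\smallskip\noindent$\star$ The spectrum of the linearized limit system can be determined by positivity alone. Together with $D^2\mcr<0$, this shows that every solution is an attracting fixed point of a gradient-like map on a connected space. Such a map has only one fixed point.

\subsection{Related literature}
The planar equation $-\Delta u=u^q$ with $q\to\infty$ is the model for our results. Least energy solutions were studied in \cite{RW,AG}, uniform bounds in \cite{KS}, and quantization in \cite{DGIP1,Th}. In convex domains, multiple peaks were excluded in \cite{GT} and uniqueness was proved in \cite{DGIP2}. From these works we take the strategy of excluding multiple peaks and then computing the Morse index. Bounding the maximum through Green's formula goes back to \cite{KS}, and the selection of peaks follows Druet \cite{Dr}.

For $n=4$ and $p=1$, system \eqref{eq-main} is a biharmonic equation whose asymptotics have been studied separately; see for instance \cite{BEG}. We claim no novelty for Theorem \ref{thm-A} in that case. Lemma \ref{lem-spec} is a counterpart of the nondegeneracy theorem of \cite{FKP}, and Proposition \ref{prop-conc} is a counterpart of the strict concavity of the harmonic radius \cite{CT}.

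\subsection{Organization of the paper}
Section \ref{sec-green} studies the limiting potentials, and Section \ref{sec-pre} the limiting profile. Theorem \ref{thm-A} is proved in Section \ref{sec-A}, and Theorem \ref{thm-B} in Sections \ref{sec-B1} and \ref{sec-B2}. Appendix \ref{sec-app} proves the concavity of $\mcr$.

\subsection{Notations}
\noindent- We write $\Gamma(x)=c_n|x|^{2-n}$ and $G(x,y)=\Gamma(x-y)-H(x,y)$. The Robin function is $\tau(x)=H(x,x)$. Also $\mfd(x)=\text{dist}(x,\pa\Omega)$, $\nu$ is the outer normal, and $B_r=B(0,r)$.

\smallskip\noindent- The index $k$ is usually omitted, and we pass to subsequences freely. The constants $c,C>0$ do not depend on $k$.

\smallskip\noindent- We set $S=\frac{n^2}{n-2}$, so that $S>n+2$, and $\zeta=(n-2)p-2$. By \eqref{eq-regime},
\begin{equation}\label{eq-kappa}
q\zeta\to\kappa:=S(1-t)<S.
\end{equation}
Hence $r^{\zeta}$ is bounded above and below for $e^{-Cq}\le r\le e^{Cq}$. We use this without further comment.

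\section{Green's function and the limiting potentials}\label{sec-green}
We recall the standard bounds
\[c\,\mfd(x)\mfd(y)\le G(x,y)\le\min\{\Gamma(x-y),\,C\mfd(x)|x-y|^{1-n}\},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-n}.\]

\subsection{Forces and fluxes}
Let $D$ be $\Omega$, a half-space or $\R^n$, with Green's function $G_D$. Given distinct $\xi_1,\dots,\xi_N\in D$ and masses $m_1,\dots,m_N>0$, define $Z$ and $W$ by
\begin{equation}\label{eq-WZ}
Z=\sum_im_iG_D(\cdot,\xi_i),\qquad\nabla W=\int_D\nabla_xG_D(\cdot,y)Z^{p_0}(y)\,dy,
\end{equation}
with $W=0$ on $\pa D$. For $a\in\R^n$, set
\[T=\nabla W\otimes\nabla Z+\nabla Z\otimes\nabla W-\Big(\nabla W\cdot\nabla Z-\frac{Z^{p_0+1}}{p_0+1}\Big)\mathrm{Id},\qquad J_a=T(x-a)+(n-2)Z\nabla W.\]
Since $\frac n{p_0+1}=n-2$, both $T$ and $J_a$ are divergence free away from the poles. The \emph{force} at $\xi_i$ is
\begin{equation}\label{eq-force}
F_i=\int_{\pa B(\xi_i,r)}T\nu\,dS\qquad(r>0\text{ small}).
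\end{equation}
Put $\Phi(m)=\frac mn(c_nm)^{p_0}$.

\begin{lem}\label{lem-flux}
\textnormal{(1)} If $D=\R^n$ and all forces vanish, then $N=1$.

\noindent\textnormal{(2)} If $D$ is a half-space, the forces cannot all vanish.

\noindent\textnormal{(3)} If $D=\Omega$, then $\sum_iF_i=\int_{\pa\Omega}W_\nu Z_\nu\,\nu\,dS$ and
\begin{equation}\label{eq-poho}
\int_{\pa\Omega}(x-a)\cdot\nu\,W_\nu Z_\nu\,dS=\sum_i\big[\Phi(m_i)+(\xi_i-a)\cdot F_i\big].
\end{equation}
\end{lem}
\begin{proof}
For a single pole of mass $m$ at the origin of $\R^n$,
\begin{equation}\label{eq-model}
Z=m\Gamma,\qquad\nabla W=-\frac{(c_nm)^{p_0}}{n-2}\frac x{|x|^2},
\end{equation}
and the flux of $J_0$ through $\pa B_r$ equals $\Phi(m)$. In general, by dominated convergence, $r^{n-2}Z(\xi_i+r\,\cdot)$ and $r\nabla W(\xi_i+r\,\cdot)$ tend to \eqref{eq-model} with $m=m_i$ as $r\to0$. So the flux of $J_a$ through $\pa B(\xi_i,r)$ is $\Phi(m_i)+(\xi_i-a)\cdot F_i$. As $T\nu=W_\nu Z_\nu\nu$ on $\pa D$, we obtain (3).

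If $D=\R^n$, the same scaling with $r\to\infty$ shows that the flux of $J_0$ through large spheres is $\Phi(\sum m_i)$. If the forces vanish, then $\Phi(\sum m_i)=\sum\Phi(m_i)$, and so $N=1$.

In a half-space $|T|=O(|x|^{-n})$ at infinity. Hence $\sum_iF_i=\nu\int_{\pa D}W_\nu Z_\nu\,dS$. This is not zero, because $W_\nu<0$ and $Z_\nu<0$.
\end{proof}

\subsection{The function $\mcr$}
Write $G_\xi=G(\cdot,\xi)$ and $W_\xi=G(G_\xi^{p_0})$. Let $F(\xi)$ be the force at a single pole $\xi\in\Omega$ of mass one.

\begin{lem}\label{lem-R}
The function $\mcr$ is smooth, and $\nabla\mcr=-(p_0+1)F$.
\end{lem}
\begin{proof}
For fixed $\eta=y-\xi$, the difference $G_\xi^{p_0+1}(y)-\Gamma^{p_0+1}(\eta)$ and all its $\xi$-derivatives are $O(|\eta|^{-2})$. For fixed $y$ near $\pa\Omega$, all $\xi$-derivatives of $G_\xi(y)$ are $O(G_\xi(y))$. A partition of unity now shows that $\mcr$ is well defined and smooth.

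The function $h=(\nabla_y+\nabla_\xi)G(y,\xi)$ is harmonic in $\Omega$ and equals $(\pa_\nu G_\xi)\nu$ on $\pa\Omega$. Translating $y$ and $\xi$ together, we find
\[\frac{\nabla\mcr(\xi)}{p_0+1}=\int_\Omega G_\xi^{p_0}h\,dy=-\int_{\pa\Omega}\pa_\nu W_\xi\,\pa_\nu G_\xi\,\nu\,dS=-F(\xi).\qedhere\]
\end{proof}

\begin{prop}\label{prop-conc}
If $\Omega$ is convex, then $D^2\mcr$ is negative definite at every point, and $\mcr$ has exactly one critical point $\xi_0$.
\end{prop}
\begin{proof}
See Appendix \ref{sec-app}.
\end{proof}

\section{Preliminary results concerning concentration}\label{sec-pre}
\subsection{The limit system}
Define $\mm$ by $(c_n\mm)^{p_0}=n^2$.

\begin{lem}\label{lem-entire}
Let $(U,V)$ be a classical solution of
\begin{equation}\label{eq-entire}
-\Delta U=V^{p_0},\quad V=\Gamma*e^U\quad\text{in }\R^n,\qquad U\le U(0)=0,\qquad\int_{\R^n}e^U<\infty.
\end{equation}
Then $\int e^U=\mm$. As $|y|\to\infty$, we have $V/\Gamma\to\mm$ and $y\cdot\nabla U\to-S$. Moreover, $U$ and $V$ are radial.
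\end{lem}
\begin{proof}
\textbf{Step 1.} We claim that $|y|^ne^U$ is bounded. Suppose that it tends to infinity along $y_j$. Let $z_j$ maximize $(|y_j|/2-|y-y_j|)^ne^{U(y)}$ on $B(y_j,|y_j|/2)$, and put $r_j=e^{-U(z_j)/n}$. Then $r_j=o(|z_j|)$, and $U\le U(z_j)+C$ on $B(z_j,2r_j)$.

The pair $U(z_j+r_j\,\cdot)-U(z_j)$, $r_j^{n-2}V(z_j+r_j\,\cdot)$ solves the same equations with the same mass. So its second component is bounded on $B_{3/2}$, and by Harnack's inequality its first component is bounded on $B_1$. Thus $\int_{B(z_j,r_j)}e^U\ge c$, which contradicts $e^U\in L^1$.

It follows that $V$ is comparable to $(1+|y|)^{2-n}$. The function
\[U(y)-\int_{\R^n}\big(\Gamma(y-z)-\Gamma(z)\big)V^{p_0}(z)\,dz\]
is harmonic and at most $C\log(2+|y|)$. Hence it is constant.

\step{Step 2.} Let $m=\int e^U$. By Step 1, as $R\to\infty$, the functions $R^{n-2}V(R\,\cdot)$ and $R\nabla U(R\,\cdot)$ converge to \eqref{eq-model} locally away from the origin, in $C^1$ and $C^0$ respectively. Form $J_0$ with $(U,V)$ in place of $(W,Z)$. Then $\mathrm{div}(J_0+e^Uy)=ne^U$. Integrate over balls $B_R$, with $R\to\infty$ chosen so that $R\int_{\pa B_R}e^U\to0$. This gives $nm=\Phi(m)$, that is, $m=\mm$. The asymptotics follow. In particular, $e^U\le C(1+|y|)^{-\sigma}$ for every $\sigma<S$.

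\step{Step 3.} We use moving planes. For $s\ge0$ let $\Sigma=\{y_1>s\}$, and let $U^s,V^s$ be the reflections of $U,V$ in $\pa\Sigma$. On $\Sigma$ put $a=(U-U^s)^+$, which is bounded, and $b=(V-V^s)^+$. The integral formulas give
\[b\le G_\Sigma(e^Ua),\qquad a\le\max\{1,p_0\}\,G_\Sigma(V^{p_0-1}b).\]
Let $I_s=\int_{\{a>0\}}(1+|y|)^{-n-1}dy$. Since $G_\Sigma(y,z)\le C|z||y-z|^{1-n}$, we have
\[b\le CI_s^{1/n}\|a\|_\infty(1+|y|)^{1-n}.\]
As $V^{p_0-1}\le C(1+|y|)^{n-4}$, it follows that $\|a\|_\infty\le CI_s^{1/n}\|a\|_\infty$. Thus $a=0$ whenever $I_s$ is small, and in particular for large $s$.

Let $s_0\ge0$ be minimal such that $a=0$ for all $s\ge s_0$, and suppose $s_0>0$. If $U<U^{s_0}$ in $\Sigma$, then $I_s\to0$ as $s\to s_0$, against minimality. So $U\equiv U^{s_0}$ by the strong maximum principle. Then $U(2s_0e_1)=\max U$, and the same principle gives $U\equiv U^s$ for all $s\in(s_0,2s_0)$. This contradicts $e^U\in L^1$. Hence $s_0=0$ in every direction.
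\end{proof}

Put $A=p_0V^{p_0-1}$ and $Y=y\cdot\nabla U+n$. Note that $e^UY=\mathrm{div}(ye^U)$.

\begin{lem}\label{lem-spec}
Let $0<\lambda\le1$, and let $\vp\not\equiv0$ be a bounded solution of
\begin{equation}\label{eq-lin}
-\Delta\vp=\lambda A\,\Gamma*(e^U\vp)\quad\text{in }\R^n,\qquad\int_{\R^n}e^U\vp=0.
\end{equation}
Then $\lambda=1$ and $\vp=c_0Y+\mathbf c\cdot\nabla U$ for some $c_0\in\R$ and $\mathbf c\in\R^n$.
\end{lem}
\begin{proof}
By scaling and translation invariance, $Y$ and $\pa_iU$ solve \eqref{eq-lin} with $\lambda=1$. The right-hand side of \eqref{eq-lin} is $O((1+|y|)^{-3})$, so $\vp$ is its Newtonian potential plus a constant. We expand in spherical harmonics.

In degree $l\ge1$, convolution with $\Gamma$ acts through the kernel
\[\frac{\min\{r,s\}^l}{(2l+n-2)\max\{r,s\}^{l+n-2}},\]
which is positive, symmetric and strictly decreasing in $l$. So a coefficient $\vp_l$ satisfies $\vp_l=\lambda K_l(e^U\vp_l)$, where the kernel of $K_l$ has the same three properties. Also $|U'|=K_1(e^U|U'|)$. Integrate $|\vp_l|\le\lambda K_l(e^U|\vp_l|)$ against $e^U|U'|r^{n-1}dr$. If $\vp_l\not\equiv0$, this forces $l=1$, $\lambda=1$, and a constant sign for $\vp_l$. The same applies to $\vp_1+cU'$ for every $c$, so $\vp_1$ is a multiple of $U'$.

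For radial $\vp$, put $P(r)=\int_{B_r}e^U\vp$. Integrating the equations gives $-\vp'=\lambda\mathcal KP$ and $P=\mathcal C(-\vp')$. Here $\mathcal K$ and $\mathcal C$ are the integral operators on $((0,\infty),ds)$ with the positive symmetric kernels
\[\frac{1}{\Sp^2(rs)^{n-1}}\int_{B_{\min\{r,s\}}}A\qquad\text{and}\qquad\frac1\mm\int_{B_{\min\{r,s\}}}e^U\int_{\R^n\setminus B_{\max\{r,s\}}}e^U.\]
Thus $P=\lambda\mathcal{CK}P$. The function that belongs to $Y$ is $P_0=\Sp r^ne^U>0$, and $P_0=\mathcal{CK}P_0$. Integrate $|P|\le\lambda\mathcal{CK}|P|$ against $\mathcal KP_0=-Y'$. As before, if $P\not\equiv0$, then $\lambda=1$ and $P$ is a multiple of $P_0$.
\end{proof}

\subsection{Rescaling}
For a solution of \eqref{eq-main} put
\[w=qu,\qquad z=q^{1/p}v,\qquad\mu=q^{1/p}u^q.\]
Then $-\Delta w=z^p$, $-\Delta z=\mu$, and $\mce=\int\mu u=\frac1q\int z^{p+1}$. Given points $x_k\in\Omega$, define $M$, $\delta$ and $\theta$ by
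\begin{equation}\label{eq-scale}
M=u(x_k),\qquad\delta^{2+\frac2p}q^{\frac1p}M^{q-\frac1p}=1,\qquad\theta=(\delta^\zeta M)^{\frac1p}=\delta^n\mu(x_k).
\end{equation}
On $\Omega_k=(\Omega-x_k)/\delta$, set
\[U_k(y)=\frac{w(x_k+\delta y)}M-q,\qquad V_k(y)=\frac{\delta^{n-2}}\theta z(x_k+\delta y),\qquad f_k=\Big(1+\frac{U_k}q\Big)^q.\]
Then $-\Delta U_k=V_k^p$, $-\Delta V_k=f_k$, and $\mu\,dx=\theta f_k\,dy$.

If $\mu(x_k)\to\infty$, then $\delta\to0$ and $M\ge1-o(1)$. This is the case at a maximum point of $u$, since $\max u\le C(\max u)^{pq}$.

\begin{lem}\label{lem-peak}
Assume \eqref{eq-regime} and $\mu(x_k)\to\infty$. Suppose that $U_k\le o(1)$ and $V_k\le C_R$ on $\Omega_k\cap B_R$ for each $R$. Then $\mfd(x_k)/\delta\to\infty$, and $(U_k,V_k)$ converges in $C^2_{\rm loc}(\R^n)$ to a solution of $-\Delta U=V^{p_0}$, $-\Delta V=e^U$. If $\int f_k$ is bounded, the limit satisfies \eqref{eq-entire}.
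\end{lem}
\begin{proof}
If $\mfd(x_k)/\delta$ stayed bounded, $1+U_k/q$ would converge in $C^1$ up to the boundary to a harmonic function in a half-space. The limit would vanish on the boundary and attain its maximum $1$ at the origin, which is impossible. Harnack's inequality and elliptic estimates now give the convergence. For the last assertion, pass to the limit in Green's formula for $V_k$. The part of $f_k$ outside $B_R$ contributes $O(R^{2-n})$.
\end{proof}

\subsection{An iteration}
Fix a subcritical pair with $pq>1$ and $q>1$. Let $X$ be the set of nonnegative $u\in C(\overline\Omega)$ with $\|u\|_{q+1}=1$, and put
\[\mct u=G\big((Gu^q)^p\big),\qquad\mcn u=\frac{\mct u}{\|\mct u\|_{q+1}},\qquad Q(g)=\frac{\|Gg\|_{p+1}}{\|g\|_{1+1/q}}.\]
This is the classical power method for operator norms. By homogeneity, the fixed points of $\mcn$ in $X$ correspond bijectively to the solutions of \eqref{eq-main}.

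\begin{lem}\label{lem-iter}
Let $u\in X$ and $u_j=\mcn^ju$. Then $Q(u_j^q)$ is nondecreasing, $\{u_j\}$ is precompact in $C(\overline\Omega)$, and its limit points are fixed by $\mcn$.
\end{lem}
\begin{proof}
Let $v=Gu^q$, $\hat u=Gv^p$ and $\hat v=G\hat u^q$. By H\"older's inequality,
\[\|v\|_{p+1}^{p+1}=\int u^q\hat u\le\|\hat u\|_{q+1},\qquad\|\hat u\|_{q+1}^{q+1}=\int v^p\hat v\le\|v\|_{p+1}^p\|\hat v\|_{p+1}.\]
So $Q(u^q)\le Q(\hat u^q)$, with equality only if $\mcn u=u$. Also $\|\mct u_j\|_{q+1}\ge Q(u^q)^{p+1}$ for all $j$.

Consequently, a uniform bound for $u_j$ in $L^s$, $s\ge q+1$, gives one in $L^{s'}$ whenever $\frac1{s'}>\frac{pq}s-\frac{2(p+1)}n$. This affine function of $\frac1s$ has slope $pq>1$, and it decreases the value $\frac1{q+1}$ because $\ep>0$. Finitely many steps give a bound in $C^1(\overline\Omega)$. At a limit point the monotonicity of $Q$ becomes an equality, so the point is fixed.
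\end{proof}

For a solution of \eqref{eq-main},
\begin{equation}\label{eq-Q}
Q(u^q)=\Big(\int_\Omega u^{q+1}\Big)^{-\frac{pq-1}{(p+1)(q+1)}}.
\end{equation}
By Lemma \ref{lem-iter}, if the solution has least energy, then $u^q$ maximizes $Q$.

\section{Proof of Theorem \ref{thm-A}}\label{sec-A}
By H\"older's inequality, $\mce\le C$ implies $\int_\Omega\mu\le C$.

\step{Step 1: A uniform bound.} Rescale at a maximum point of $u$, so that $f_k\le1$. By \eqref{eq-scale} and \eqref{eq-kappa},
\[M\theta=(1+o(1))M^{\frac{nt}2+o(1)}\ge c,\qquad\int_{\Omega_k}f_k^{1+1/q}=\frac{\mce}{M\theta}\le C.\]
H\"older's inequality gives $V_k\le\Gamma*f_k\le C$. By Lemma \ref{lem-peak}, $\int_{B_1}f_k^{1+1/q}\ge c$. Hence $M\theta\le C$, and $\max u\le C$ because $t>0$.

It follows that at any points with $\mu(x_k)\to\infty$ we have $\delta\ge e^{-Cq}$, $c\le\theta\le C$ and $\int f_k\le C$.

\step{Step 2: Selection of the peaks.} Let $x^1$ be a maximum point of $u$. Suppose that $x^1,\dots,x^j$ have been chosen, with parameters $M^i,\delta^i,\theta^i$. Suppose also that Lemma \ref{lem-peak} applies at each of them, and that $|x^i-x^l|/\delta^i\to\infty$ for $i\ne l$. Let $R_j(x)=\min_{i\le j}|x-x^i|$.

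If $\max R_j^n\mu\to\infty$, let $x^{j+1}$ realize this maximum. Then $R_j(x^{j+1})/\delta^{j+1}\to\infty$. So $f_k\le1+o(1)$ on bounded sets after rescaling at $x^{j+1}$, and Lemma \ref{lem-peak} applies. Also $|x^{j+1}-x^i|/\delta^i\to\infty$ for $i\le j$, since $R_j^n\mu$ is bounded on $B(x^i,R\delta^i)$ for each $R$.

The chosen points carry masses at least $c$ in disjoint balls. So the process stops at some $j=N$, and then $\mu\le CR_N^{-n}$. By Green's formula,
\begin{equation}\label{eq-weak}
z\le CR_N^{2-n}\quad\text{and}\quad|\nabla w|\le CR_N^{-1-\zeta}\quad\text{in }\Omega.
\end{equation}

\step{Step 3: Decay around a peak.} Let $\varrho^i$ be the distance from $x^i$ to the union of $\pa\Omega$ and the other peaks. Fix $\sigma$ with $\max\{n+2,\kappa\}<\sigma<S$, and rescale at $x^i$. We claim that, for some $\eta\in(0,\frac12)$,
\begin{equation}\label{eq-decay}
f_k(y)\le C(1+|y|)^{-\sigma}\quad\text{for }|y|\le\eta\varrho^i/\delta^i.
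\end{equation}
Given $m<\mm$, the Green's function of the ball of radius $\varrho^i/\delta^i$ shows that $V_k\ge m\Gamma$ for $R\le|y|\le\eta\varrho^i/\delta^i$, if $R$ is large and $\eta$ is small. Let $\overline U$ be the spherical mean of $U_k$, and fix $\sigma'\in(\sigma,S)$. Taking $m$ close to $\mm$ and enlarging $R$, we obtain
\[-r\overline U'(r)\ge\sigma'r^{-\zeta}\quad\text{for }R\le r\le\eta\varrho^i/\delta^i.\]
Since $\overline U(R)\le0$ and $\zeta\le\sigma/q$, a comparison of derivatives gives
\begin{equation}\label{eq-barrier}
1+\overline U(r)/q\le(r/R)^{-\sigma/q}
\end{equation}
in this range. The right-hand side is at least $c$, because $r\le e^{Cq}$. By \eqref{eq-weak}, the oscillation of $U_k$ on these spheres is bounded. Taking $q$-th powers proves \eqref{eq-decay}.

\step{Step 4: No clustering and no boundary peaks.} Let $\varrho=\min_j\varrho^j=\varrho^i$, and set
\[\tilde\mu=\varrho^n\mu(x^i+\varrho\,\cdot),\qquad\tilde z=\varrho^{n-2}z(x^i+\varrho\,\cdot),\qquad\tilde w=\varrho^\zeta w(x^i+\varrho\,\cdot).\]
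Then $-\Delta\tilde w=\tilde z^p$ and $-\Delta\tilde z=\tilde\mu$. Suppose that $\varrho\to0$. The rescaled domains converge to $D$, which is $\R^n$ or a half-space. The rescaled peaks that stay bounded converge to distinct points $\xi_j\in D$. If $D=\R^n$, there are at least two of them.

By \eqref{eq-barrier} and the gradient bound in \eqref{eq-weak}, $\tilde\mu\le C(\delta^i/\varrho)^{\sigma-n}\to0$ on bounded sets away from the $\xi_j$. Together with \eqref{eq-decay}, this gives $\tilde\mu\rightharpoonup\sum m_j\delta_{\xi_j}$ locally, where $m_j=\mm\lim\theta^j>0$.

We pass to the limit in Green's formulas for $\tilde z$ and $\nabla\tilde w$. By the mass bound and \eqref{eq-weak}, the exterior of $B_R$ contributes $O(R^{2-n})$ and $O(R^{-1-\zeta})$, respectively. So $\tilde z\to Z$ in $C^1$ and $\nabla\tilde w\to\nabla W$ uniformly, locally away from the poles, with $(W,Z)$ given by \eqref{eq-WZ}.

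Form the tensor $T$ with $(\tilde w,\tilde z,p)$ in place of $(W,Z,p_0)$, and add $\frac{\tilde\mu\tilde w}{q+1}\mathrm{Id}$. The result is divergence free in the whole rescaled domain. The added term is $O(\tilde\mu)$, so it tends to zero on $\pa B(\xi_j,r)$. Hence all forces vanish, contradicting Lemma \ref{lem-flux} (1) or (2).

Therefore $\varrho\ge c$, and the peaks converge to distinct points $\xi_i\in\Omega$. The same argument without rescaling gives $\mu\rightharpoonup\sum m_i\delta_{\xi_i}$ and assertion (2), with $m_i=\mm\lim\theta^i$ in place of $m_t$.

\step{Step 5: Heights and masses.} Rescale at $x^i$. By \eqref{eq-decay}, on $R\le|y|\le1/(R\delta)$ the quotients $V_k/(\mm\Gamma)$ and $G_{\Omega_k}(0,\cdot)/\Gamma$ are as close to $1$ as we wish, provided $R$ and then $k$ are large. In the identity
\begin{equation}\label{eq-height}
q=\int_{\Omega_k}G_{\Omega_k}(0,y)V_k^p(y)\,dy,
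\end{equation}
the rest of $\Omega_k$ contributes at most $C_R$. Let $b=\lim\frac1q\log\frac1\delta$. We obtain
\[1=\lim\frac Sq\int_1^{1/\delta}r^{-1-\zeta}dr=S\int_0^be^{-\kappa s}ds.\]
Thus $e^{-\kappa b}=t$, and $b=1/S$ if $t=1$. By \eqref{eq-scale}, $M^i\to e^{nb}=L_t$ and $\delta^\zeta\to t$. Hence $m_i=\mm(tL_t)^{1/p_0}=m_t$. With \eqref{eq-decay}, this proves (1), (2) and $\max u\to L_t$. Note also that $b>0$, so $\delta$ is exponentially small in $q$.

\step{Step 6: Least energy solutions.} Let $g$ be the uniform probability density on a ball of radius $e^{-q}$ about a fixed point of $\Omega$. Then $\|g\|_{1+1/q}\le C$ and $\|Gg\|_{p+1}^{p+1}\ge cq$. By \eqref{eq-Q}, least energy solutions satisfy $\mce\le C$.

Now let $g$ be the restriction of $\mu$ to $B(x^1,r)$, with $r$ small and fixed. On this ball $Gg=z+O(1)$, and outside it $Gg=O(1)$. By Green's identity on the ball,
\[\|Gg\|_{p+1}^{p+1}=\int_{B(x^1,r)}\mu w+O(1)=q(L_tm_t+o(1)),\qquad\|g\|_{1+1/q}\to L_tm_t.\]
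For $\mu$ itself both quantities are asymptotically $N$ times larger. So $Q(g)/Q(\mu)\to N^{2/n}$. Since $\mu$ maximizes $Q$, we get $N=1$.

Finally, let $\xi\in\Omega$, take $r<\mfd(\xi)$, and let $g_\xi$ be the translate of $g$ centered at $\xi$. Near their centers, $Gg_\xi$ and $z$ are both translates of $\Gamma*g$ up to bounded errors. So the integrals of their $(p+1)$-th powers over balls of radius $s$ about these centers differ by $O(s^{n-2})$. Letting $k\to\infty$ and then $s\to0$, we find
\[\|Gg_\xi\|_{p+1}^{p+1}-\|z\|_{p+1}^{p+1}\to m_t^{p_0+1}\big(\mcr(\xi)-\mcr(\xi_1)\big).\]
The left-hand side is nonpositive, since $\|g_\xi\|_{1+1/q}\le\|\mu\|_{1+1/q}$. This proves (3).\qed

\section{Proof of Theorem \ref{thm-B} (Part 1: A single peak)}\label{sec-B1}
In this section and the next, $\Omega$ is convex, \eqref{eq-regime} holds, and $(u_k,v_k)$ are arbitrary solutions of \eqref{eq-main}.

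\begin{lem}\label{lem-bound}
The normalized energies $\mce_k$ are bounded.
\end{lem}
\begin{proof}
We start with the moving plane argument near the boundary of a convex domain \cite{FLN}; see also \cite{G1}. It gives $\eta,c>0$, depending only on $\Omega$, with the following property. For each $x$ with $\mfd(x)<2\eta$, we have $u\ge u(x)$ on a subset of $\{\mfd\ge\eta\}$ of measure at least $c$.

The case $p<1$ causes no difficulty here. In a cap, the positive parts $a$ and $b$ of the reflection differences of $u$ and $v$ satisfy $b\le CGa$ and $a\le CG(v^{p-1}b)$, with $C$ depending on the solution. As $v$ is comparable to $\mfd$, this forces $a=0$ when $\{a>0\}$ has small measure, which is all that the method needs.

So $u$ has a maximum point $x_k$ with $\mfd(x_k)\ge\eta$, and $m:=\int_\Omega\mu\le C\int_\Omega\mu\,\mfd$. Hence $z\ge cm\,\mfd$ and $w\ge cm^p\mfd$. The Pohozaev identity \cite{Mi} yields
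\[cm^{p+1}\le\int_{\pa\Omega}(x-\xi_0)\cdot\nu\,w_\nu z_\nu\,dS=nq\ep\,\mce\le CMm,\qquad M=\max u.\]
Since $\mce\le Mm$, it suffices to bound $M$.

Rescale at $x_k$, so that $0\le f_k\le1$. We claim that, along a subsequence, for each $m'<\mm$ there is $R$ such that $V_k\ge m'\Gamma$ on $\pa B_R$ for large $k$. If $V_k(0)\to\infty$, this follows from Harnack's inequality. Otherwise Lemma \ref{lem-peak} applies, and the limit satisfies $V=\Gamma*e^U+c_1$ with $c_1\ge0$. If $c_1>0$ or $\int e^U=\infty$, then $V/\Gamma\to\infty$ at infinity. In the remaining case $V/\Gamma\to\mm$ by Lemma \ref{lem-entire}. The claim follows.

By the maximum principle, $V_k\ge m'(\Gamma-C\delta^{n-2})$ for $R\le|y|\le\eta/\delta$. Fix $\sigma$ with $\max\{\kappa,0\}<\sigma<S$. For $m'$ close to $\mm$ and $\eta'>0$ small, \eqref{eq-height} gives
\[q\ge\sigma\int_R^{\eta'/\delta}r^{-1-\zeta}dr.\]
If $\frac1q\log\frac1\delta\to\infty$, we would get $1\ge\sigma\int_0^\infty e^{-\kappa s}ds>1$. Thus $\delta\ge e^{-Cq}$, and $M\le C$ by \eqref{eq-scale}.
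\end{proof}

Theorem \ref{thm-A} therefore applies.

\begin{lem}\label{lem-one}
We have $N=1$ and $\xi_1=\xi_0$.
\end{lem}
\begin{proof}
Suppose that $N\ge2$. Then $Z>m_tG_{\xi_i}$ for each $i$, so $W=G(Z^{p_0})$ satisfies $|W_\nu|>m_t^{p_0}|\pa_\nu W_{\xi_i}|$ on $\pa\Omega$. We apply \eqref{eq-poho} with $a=\xi_0$, first to the whole configuration and then to each pole alone:
\begin{align*}
N\Phi(m_t)&=\int_{\pa\Omega}(x-\xi_0)\cdot\nu\,W_\nu Z_\nu\,dS>m_t^{p_0+1}\sum_i\int_{\pa\Omega}(x-\xi_0)\cdot\nu\,\pa_\nu W_{\xi_i}\,\pa_\nu G_{\xi_i}\,dS\\
&=N\Phi(m_t)+m_t^{p_0+1}\sum_i(\xi_i-\xi_0)\cdot F(\xi_i).
\end{align*}
By Lemma \ref{lem-R} and Proposition \ref{prop-conc}, the last sum is nonnegative, a contradiction. So $N=1$. Then $F(\xi_1)=0$, which means $\xi_1=\xi_0$.
\end{proof}

\section{Proof of Theorem \ref{thm-B} (Part 2: Uniqueness)}\label{sec-B2}
Since $d\mu/dw=\mu/u$, linearization leads to the eigenvalue problem
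\begin{equation}\label{eq-eig}
-\Delta\vp=pz^{p-1}\chi,\quad-\Delta\chi=\lambda\frac\mu u\vp\quad\text{in }\Omega,\qquad\vp=\chi=0\quad\text{on }\pa\Omega.
\end{equation}
Here $1/\lambda$ is an eigenvalue of the derivative $D\mct(u)$, which is symmetric and nonnegative in $L^2(u^{q-1}dx)$. The function $\vp=w$ belongs to $\lambda=\frac1{pq}$. Orthogonality to it means $\int_\Omega\mu\vp=0$.

\begin{prop}\label{prop-eig}
For large $k$, every nontrivial solution of \eqref{eq-eig} with $\int_\Omega\mu\vp=0$ has $\lambda>1$.
\end{prop}
\begin{proof}
Suppose that $0<\lambda\le1$ along a subsequence, and normalize $\|\vp\|_\infty=1$. Rescale at the maximum point $x_k\to\xi_0$, and put
\[\vp_k(y)=\vp(x_k+\delta y),\qquad\rho_k=(1+U_k/q)^{q-1},\qquad r(x)=\delta+|x-x_k|.\]
Then $\frac\mu u\,dx=\frac\theta M\rho_k\,dy$.

Away from $\xi_0$ we have $u\le C/q$, so \eqref{eq-decay} holds on all of $\Omega_k$. Hence $\rho_k\le C(1+|y|)^{-\sigma_1}$ for some $\sigma_1>n+2$. Fix $\sigma\in(n+2,\sigma_1)$. By Green's formula, $z$ is comparable to $\mfd\,r^{2-n}$. By \eqref{eq-weak}, $|\nabla U_k|\le C(1+|y|)^{-1}$ and $|U_k|\le C\log(2+|y|)$.

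\step{Step 1: The inner limit.} Let $g=\lambda\frac\mu u\vp$, and define
\[\sfa=\int_\Omega g\,dx,\qquad\sfb=\int_\Omega(x-x_k)g\,dx,\qquad\Lambda=\lambda\sup_{\Omega_k}(1+|y|)^\sigma\rho_k|\vp_k|\le C.\]
Since $\int f_k\vp_k=0$ and $\rho_k-f_k=-\rho_kU_k/q$,
\begin{equation}\label{eq-mom}
\sfa=-\frac{\lambda\theta}{Mq}\int_{\Omega_k}\rho_kU_k\vp_k\,dy,\qquad\sfb=\frac{\lambda\theta\delta}M\int_{\Omega_k}y\rho_k\vp_k\,dy.
\end{equation}
So $|\sfa|\le C\Lambda/q$ and $|\sfb|\le C\Lambda\delta$. In $\chi=Gg$, expand $G(x,\cdot)$ to second order on the ball of radius $|x-x_k|/2$ about $x_k$, and use the decay of $g$ elsewhere. As $\sigma>n+2$, we get
\begin{equation}\label{eq-chi}
\chi=\sfa\,G_{x_k}+\sfb\cdot\nabla_\xi G_\xi|_{\xi=x_k}+O(\Lambda\delta^2\mfd\,r^{-n})\quad\text{for }|x-x_k|\ge\delta.
\end{equation}
On $B(x_k,\delta)$ we have $|\chi|\le C\Lambda\delta^{2-n}$. Therefore
\begin{equation}\label{eq-src}
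z^{p-1}|\chi|\le C\big(|\sfa|r^{-2}+\Lambda\delta r^{-3}\big)\quad\text{in }\Omega,
\end{equation}
and
\[1=\|\vp\|_\infty\le C\big(|\sfa|\log(1/\delta)+\Lambda\big)\le C\Lambda.\]
Hence $\lambda\ge c$. Because $\sigma<\sigma_1$, the local limit of $\vp_k$ is not zero. It solves \eqref{eq-lin}, so Lemma \ref{lem-spec} gives
\[\lambda\to1,\qquad\vp_k\to c_0Y+\mathbf c\cdot\nabla U,\qquad(c_0,\mathbf c)\ne0.\]
Integration by parts gives $\int e^UUY=n\mm$ and $\int y_ie^U\pa_jU=-\mm\delta_{ij}$. Thus \eqref{eq-mom} becomes
\begin{equation}\label{eq-ab}
\sfa=-\frac\theta{Mq}\big(n\mm c_0+o(1)\big),\qquad\sfb=-\frac{\theta\delta}M\big(\mm\mathbf c+o(1)\big).
\end{equation}

\step{Step 2: The outer limit.} Put $\omega=|\sfa|+\delta$. For $h\in C(\pa\Omega)$ let
\[\mathcal B_h(m,\xi)=m^{p_0+1}\int_{\pa\Omega}h\,\pa_\nu W_\xi\,\pa_\nu G_\xi\,dS.\]
We claim that, if $h_k\to h$ uniformly, then
\begin{equation}\label{eq-outer}
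\int_{\pa\Omega}h_k(z_\nu\vp_\nu+w_\nu\chi_\nu)\,dS=\Big(\sfa\,\pa_m+\frac{\sfb}{m_t}\cdot\nabla_\xi\Big)\mathcal B_h(m_t,\xi_0)+o(\omega).
\end{equation}
We may assume that $(\sfa,\sfb/m_t)/\omega$ converges. Let $\pa$ denote differentiation in $(m,\xi)$ at $(m_t,\xi_0)$ along its limit. By \eqref{eq-chi} and elliptic estimates, $\chi/\omega\to\pa(mG_\xi)$ in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_0\})$. This handles the term $w_\nu\chi_\nu$.

The other term equals $-\int_\Omega pz^{p-1}\chi\,\psi_k$, where $\psi_k$ is the harmonic extension of $h_kz_\nu$. The functions $\psi_k$ converge uniformly to some $\psi$. We must show that
\[\frac1\omega\int_\Omega pz^{p-1}\chi\,\psi_k\to\text{p.v.}\!\int_\Omega\pa\big((mG_\xi)^{p_0}\big)\psi=\pa\int_\Omega(mG_\xi)^{p_0}\psi.\]
For $n\ge4$ this follows from \eqref{eq-src}, since $r^{-3}$ is uniformly integrable.

Let $n=3$. Near $x_k$ we may replace $\psi_k$ by $\psi_k(x_k)$, because the error is uniformly integrable. It remains to check that, for small $s$,
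\begin{equation}\label{eq-three}
\Big|\int_{B(x_k,s)}z^{p-1}\chi\Big|\le Cs\omega+o(\omega).
\end{equation}
If $c_0\ne0$, then $|\sfa|\ge c/q$. So $\delta\log\frac1\delta=o(\omega)$, and \eqref{eq-src} suffices. If $c_0=0$, the inner limit is odd, so $B(x_k,R\delta)$ contributes $o(\delta)$ for each fixed $R$. For $R\delta\le|x-x_k|\le s$,
\[z=\Big(\int_\Omega\mu\Big)\Gamma(x-x_k)\big(1+O(\delta/r+r)\big),\qquad\chi=-\sfb\cdot\nabla\Gamma(x-x_k)+O(\omega r^{-1}+\delta^2r^{-3}).\]
The leading term of $z^{p-1}\chi$ is odd. The remainder contributes $O(\delta/R+s\omega)$. Letting $R\to\infty$ proves \eqref{eq-three}, and with it \eqref{eq-outer}.

\step{Step 3: The sign of $\lambda-1$.} Let $(\vp_1,\chi_1)$ solve the differential equations in \eqref{eq-eig} with $\lambda=1$, without boundary conditions. Green's identity gives
\begin{equation}\label{eq-GI}
(\lambda-1)\int_\Omega\frac\mu u\vp\vp_1\,dx=-\int_{\pa\Omega}(\chi_1\vp_\nu+\vp_1\chi_\nu)\,dS.
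\end{equation}
We use the solutions generated by translations, $(\pa_ew,\pa_ez)$, and by dilations,
\[\Big((x-x_k)\cdot\nabla w+\tfrac{2(p+1)}{pq-1}w,\ \ (x-x_k)\cdot\nabla z+\tfrac{2(q+1)}{pq-1}z\Big).\]
They are $C^1$ up to the boundary and have integrable Laplacians, also when $p<1$. After rescaling, the first component of the last pair is $M(Y+o(1))$ locally, and it is uniformly bounded.

By Lemma \ref{lem-flux} (3),
\[\mathcal B_{(x-\xi_0)\cdot\nu}=m^{p_0+1}\big(\Phi(1)+(\xi-\xi_0)\cdot F(\xi)\big),\qquad\mathcal B_{e\cdot\nu}=m^{p_0+1}e\cdot F(\xi).\]
Since $F(\xi_0)=0$, \eqref{eq-outer} and \eqref{eq-GI} yield
\begin{align}
(\lambda-1)\,\theta\Big(c_0\int e^UY^2+o(1)\Big)&=-(p_0+1)m_t^{p_0}\Phi(1)\,\sfa+o(\omega),\label{eq-dil}\\
(\lambda-1)\frac\theta\delta\Big(\int e^U(\mathbf c\cdot\nabla U)\,\pa_eU+o(1)\Big)&=-m_t^{p_0}\,e\cdot DF(\xi_0)\sfb+o(\omega).\label{eq-tra}
\end{align}
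If $c_0\ne0$, then by \eqref{eq-ab} the number $\sfa$ has the sign of $-c_0$, and $\delta=o(|\sfa|)$. So \eqref{eq-dil} gives $\lambda>1$.

If $c_0=0$, then $\mathbf c\ne0$, and \eqref{eq-dil} gives $|\sfa|=o(|\lambda-1|)+o(\delta)$. Take $e=\mathbf c$ in \eqref{eq-tra}. The matrix $DF(\xi_0)=-D^2\mcr(\xi_0)/(p_0+1)$ is positive definite. By \eqref{eq-ab},
\[\frac{\lambda-1}\delta\big(C_1+o(1)\big)=\delta\big(C_2+o(1)\big)\quad\text{with }C_1,C_2>0.\]
Again $\lambda>1$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-B}]
Since $I$ is compact, there is $q_0$ such that the conclusion of Proposition \ref{prop-eig} holds for every solution with $q\ge q_0$ and $(q+1)\ep\in I$. Fix such exponents. Then $\lambda=1$ is never an eigenvalue, so every solution is nondegenerate.

Extend $\mcn$ to a neighborhood of $X$ in $C(\overline\Omega)$ by replacing $u^q$ with $(u^+)^q$. The extension is $C^1$, because $G((u^+)^q)$ is comparable to $\mfd$. At the fixed point that corresponds to a solution $(u,v)$, its derivative is $\Pi\circ D\mct(u)$. Here $\Pi$ is the projection along $u$ onto $\{\vp:\int u^q\vp=0\}$. This operator is compact, and by Proposition \ref{prop-eig} its nonzero eigenvalues lie in $(0,1)$. So every fixed point of $\mcn$ is attracting.

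By Lemma \ref{lem-iter}, every orbit in $X$ accumulates at a fixed point, and hence converges to it. The basins of attraction are disjoint open sets that cover the connected space $X$. Therefore there is exactly one fixed point. The asymptotic description follows from Lemmas \ref{lem-bound} and \ref{lem-one}.
\end{proof}

\appendix
\section{Concavity of $\mcr$ (Proof of Proposition \ref{prop-conc})}\label{sec-app}
We use Borell's theorem \cite{Bo}: \emph{if $\Omega\subset\R^n$, $n\ge3$, is convex, then $g=(G/c_n)^{-1/(n-2)}$ is convex on $\Omega\times\Omega$.}

\step{Step 1: $D^2\log\tau$ is positive definite.} Fix $\xi\in\Omega$ and a unit vector $e$. For $j=1,2$ let
\[h_j(y)=\big(e\cdot(\nabla_y+\nabla_\xi)\big)^jH(y,\xi).\]
These functions are harmonic, and $h_j(\xi)=\pa_e^j\tau(\xi)$. Also $h_1\not\equiv0$, since $h_1=-\pa_eG_\xi$ on $\pa\Omega$.

For small $\eta\ne0$, consider $\mathcal G(s_1,s_2)=G(\xi+s_2e+(1+s_1)\eta,\ \xi+s_2e)$. By Borell's theorem, the matrix
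\[(a_{ij})=\frac{n-1}{n-2}\,\frac{\nabla\mathcal G\otimes\nabla\mathcal G}{\mathcal G}-D^2\mathcal G\]
is nonnegative at $s_1=s_2=0$. As $\eta\to0$, with $h_j$ evaluated at $\xi+\eta$,
\[a_{11}=(n-1)(n-2)\tau(\xi)+o(1),\quad a_{12}=(n-1+o(1))h_1+\eta\cdot\nabla h_1,\quad a_{22}=h_2+o(h_1^2).\]
Let $P$ be the first nonzero homogeneous term of the Taylor series of $h_1$ at $\xi$, and let $l$ be its degree. From $a_{11}a_{22}\ge a_{12}^2$ we obtain
\[h_2(\xi+\eta)\ge\frac{(n-1+l)^2}{(n-1)(n-2)\tau(\xi)}P(\eta)^2-o(|\eta|^{2l}).\]
Average over a small sphere and use the mean value property of $h_2$. If $l\ge1$, we get $\pa_e^2\tau>0=\pa_e\tau$. If $l=0$, we get $\tau\pa_e^2\tau\ge\frac{n-1}{n-2}(\pa_e\tau)^2>(\pa_e\tau)^2$. In both cases $\pa_e^2\log\tau(\xi)>0$.

\step{Step 2: A formula for $\mcr$.} Let $r(\xi,s)$ be the radius of the ball with the same volume as $K(\xi,s)=\{y\in\Omega:g(y,\xi)<s\}$. By Borell's theorem and the Brunn-Minkowski inequality, $r$ is concave in $(\xi,s)$. The quotient $r/s$ decreases from $1$ to $0$ as $s$ runs through $(0,\infty)$. For $\gamma\in(0,1)$ put
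\[s_\gamma(\xi)=\max\{s:r(\xi,s)\ge\gamma s\}.\]
This function is positive. It is concave, because the set $\{r-\gamma s\ge0\}$ is convex.

In the definition of $\mcr$, the balls may be replaced by the sets $K(\xi,s)$. The layer cake formula then gives constants $C_1>0$ and $C_2$ such that
\begin{equation}\label{eq-layer}
\mcr(\xi)-C_2=C_1\int_0^\infty\Big[\Big(\frac{r(\xi,s)}s\Big)^n-\mathbf 1_{\{s<1\}}\Big]\frac{ds}s=C_1\int_0^1\log s_\gamma(\xi)\,n\gamma^{n-1}d\gamma.
\end{equation}

\step{Step 3: Conclusion.} For small $s$, the radial function of $K(\xi,s)$ about $\xi$ is $s\rho(\omega)$, where
\[\rho=\big(1+c_n^{-1}s^{n-2}H(\xi+s\rho\,\omega,\xi)\big)^{-\frac1{n-2}},\qquad\omega\in\mathbb S^{n-1}.\]
By the implicit function theorem, $r/s=1-s^{n-2}E(\xi,s)$, where $E$ is smooth up to $s=0$ and $E(\xi,0)=\tau(\xi)/((n-2)c_n)$. So for $\gamma$ near $1$, the number $s_\gamma$ solves
\[sE(\xi,s)^{\frac1{n-2}}=(1-\gamma)^{\frac1{n-2}}.\]
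A second application of the implicit function theorem gives
\[D^2\log s_\gamma\to-\frac1{n-2}D^2\log\tau\quad\text{locally uniformly as }\gamma\to1.\]
Every function $\log s_\gamma$ in \eqref{eq-layer} is concave. By Step 1, those with $\gamma$ near $1$ are uniformly concave near any given point. Hence $D^2\mcr<0$.

Finally, $\mcr$ increases with the domain. Comparison with a supporting half-space and scaling give $\mcr\le C_1\log\mfd+C$. So $\mcr$ attains its maximum in $\Omega$, and the maximum point is its only critical point.\qed

\end{document}
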